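\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts}
\def\ZZ{{\mathbb Z}}
\def\MM{{\cal M}}
\def\Prob{{\mathbb P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\title{Short Cycle Covers of Graphs with Few Edges in $3$-Cuts and Graphs with Minimum Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Tarsi conjectured that every bridgeless graph with $m$ edges has a
cycle cover of length at most $7m/5$. We prove their conjecture for all
loopless graphs with minimum degree at least four, and observe that the case
of minimum degree three is equivalent to the whole conjecture. For simple
graphs with minimum degree at least four we obtain the bound $4m/3$. We also
show that every bridgeless graph has a cycle cover of length at most
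$6m/5+4m_3/5$, where $m_3$ is the number of edges lying in edge-cuts of size
three. All our covers consist of three cycles.
\end{abstract}

\section{Introduction}
\label{sect-intro}

A {\em cycle} of a graph is a subgraph in which every vertex has even degree.
A {\em cycle cover} is a family of cycles whose union contains all the edges,
and its {\em length} is the sum of the numbers of edges of its members.
According to the Shortest Cycle Cover Conjecture of Alon and
Tarsi~\cite{alon}, a bridgeless graph with $m$ edges always has a cycle cover
of length at most $7m/5$. The Petersen graph attains this bound.

Jamshy and Tarsi~\cite{jamshy92} showed that the conjecture implies the Cycle
Double Cover Conjecture. The latter has recently been proved~\cite{openai}
(see also~\cite{oum}), but the conjecture of Alon and Tarsi remains open.
Alon and Tarsi~\cite{alon} and Bermond, Jackson and Jaeger~\cite{bermond}
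proved the general bound $5m/3$, which Song and Zhu~\cite{song} lowered by a
logarithmic term. Tutte's $5$-Flow Conjecture would give
$8m/5$~\cite{jamshy87}, and the Berge--Fulkerson Conjecture would give
$22m/15$~\cite{fanraspaud}. The monograph~\cite{zhang} surveys the subject.

Much of the work on the problem concerns graphs with restricted degrees.
Kaiser, Kr\'al', Lidick\'y, Nejedl\'y and \v S\'amal~\cite{kaiser} obtained the
bound $34m/21$ for cubic graphs and the bound $44m/27$ for loopless graphs
with minimum degree three. These were improved by Fan~\cite{fan17}, by
Luko\v tka~\cite{lukotka} to $212m/135\approx 1.570m$ for cubic graphs, and by
Song and Zhu~\cite{song} to $29m/18\approx 1.611m$ for minimum degree three.
For denser graphs, there is the theorem of Fan~\cite{fan98} that an $n$-vertex
bridgeless graph has a cycle cover of length at most $m+n-1$. It yields the
conjecture when the minimum degree is at least five, and the bound $3m/2$ when
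it is four.

In this paper, we prove the conjecture for loopless graphs with minimum degree
at least four. No weaker bound on the minimum degree can be treated without
solving the entire problem, since the conjecture for simple graphs with
minimum degree three implies the conjecture for all graphs
(Proposition~\ref{prop-three}). Our result tolerates some vertices of small
degree. If a loopless bridgeless graph has $t$ vertices of degree at most
three, then it has a cycle cover of length at most $7m/5+4t/5$, and of length
at most $4m/3+t$ if it is simple (Theorem~\ref{thm-main}). In particular, the
conjecture holds for simple graphs without isolated vertices in which at most
one eighth of the vertices have degree at most three.

Our second result makes no assumption on the degrees. Graphs with no edge-cuts
of size one or three have nowhere-zero $4$-flows~\cite{jaeger}, and so their
shortest cycle covers are as short as their postman tours~\cite{jackson},
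which have length at most $6m/5$. We show that the edges outside the edge-cuts
of size three can be covered at this rate in {\em every} bridgeless graph,
while the remaining edges are covered twice on average
(Theorem~\ref{thm-cuts}). Hence, the conjecture holds whenever at most a
quarter of the edges lie in edge-cuts of size three.

These results fall short of the full conjecture. They do not lower the general
constant $5/3$, and they give nothing new for cubic graphs or their
subdivisions.

As in~\cite{fan94,kaiser}, we choose a long cycle that meets every edge-cut of
size three, take a $\ZZ_2^2$-flow that vanishes only on this cycle, and
average two bounds. In those papers, a flow with few zeros is obtained by
adding constants along the circuits of the cycle. The new ingredient
(Lemma~\ref{lm-key}) applies the matroid union theorem {\em after} the cycle
has been fixed. It confines the zeros to edge-cuts of size three and bounds
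their number, at no cost in the length of the cycle. It relies on Jaeger's
construction of flows from spanning trees~\cite{jaeger} and on contractions in
the style of Catlin~\cite{catlin}.

Section~\ref{sec-prelim} contains the notation and the auxiliary results. In
Section~\ref{sec-intermezzo}, we illustrate them on the bound $5m/3$ and
discuss minimum degree three. The two main theorems are proved in
Sections~\ref{sec-cuts} and~\ref{sec-mindegree}.

\section{Preliminaries}
\label{sec-prelim}

Graphs may have loops and parallel edges, and subgraphs are identified with
their edge sets. A {\em circuit} is a connected $2$-regular subgraph. For a
set $X$ of vertices, $\delta(X)$ is the set of edges with exactly one end in
$X$, $d(X)=|\delta(X)|$, and $e(X)$ is the number of edges with both ends in
$X$. The sets $\delta(X)$ are the {\em edge-cuts}, and a {\em $k$-cut} is an
edge-cut of size $k$. The symmetric difference of two edge-cuts is an
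edge-cut. If $F$ is a set of edges, $G/F$ is obtained from $G$ by contracting
$F$ and keeping all other edges. Its edge-cuts are the edge-cuts of $G$
disjoint from $F$. For a real function $x$ on the edges, we write
$x(A)=\sum_{e\in A}x(e)$.

A {\em flow} is a map $\varphi$ from the edges to $\ZZ_2^2$ each of whose two
coordinates is the characteristic function of a cycle. Its {\em zero set} is
$Z(\varphi)=\varphi^{-1}(0)$. The flows of $G/F$ are precisely the
restrictions of the flows of $G$.

Throughout this section, $G=(V,E)$ is a connected bridgeless graph and $E_3$
is the set of its edges that lie in some $3$-cut. Connectivity is no
restriction, since covers of the components by three cycles each combine into
a cover by three cycles.

\subsection{Parity subgraphs}
\label{sub-parity}

A set $P\subseteq E$ is a {\em parity subgraph} if $E\setminus P$ is a cycle.
Equivalently, $|P\cap K|\equiv|K|\pmod 2$ for every edge-cut $K$. The
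following construction is standard; see, e.g.,~\cite{fan94,kaiser,song}.

\begin{lemma}
\label{lm-cover}
Let $P$ be a parity subgraph and $\varphi$ a flow with
$Z(\varphi)\cap P=\emptyset$. Then $G$ has a cover by three cycles in which
the edges of $P$ are covered twice, the edges of $Z(\varphi)$ three times, and
all other edges once.
\end{lemma}

\begin{proof}
For each non-zero $a\in\ZZ_2^2$, the set $X_a$ of edges $e$ with
$\varphi(e)\notin\{0,a\}$ is a cycle. An edge of $Z(\varphi)$ lies in none of
these three cycles, and any other edge lies in exactly two of them. The cycles
$X_a\bigtriangleup(E\setminus P)$ form the required cover.
\end{proof}

We use the description of the dominant of the $T$-join polytope, with $T$
being the set of vertices of odd degree.

\begin{theorem}[Edmonds and Johnson~\cite{edmondsjohnson}]
\label{thm-ej}
Suppose that $x:E\to[0,\infty)$ satisfies $x(K)\ge1$ for every edge-cut $K$ of
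odd size. Then there is a random parity subgraph $P$ such that
$\Prob[e\in P]\le x(e)$ for every edge $e$.
\end{theorem}

\begin{lemma}
\label{lm-parity}
There is a random parity subgraph $P$ of $G$ such that
\begin{itemize}
\item $P$ always contains no circuit and exactly one edge of each $3$-cut,
\item $\Prob[e\in P]=1/3$ for $e\in E_3$, and
\item $\Prob[e\in P]\le 1/5$ for $e\notin E_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be $1/3$ on $E_3$ and $1/5$ elsewhere. As $G$ is bridgeless,
Theorem~\ref{thm-ej} applies. Deleting circuits from $P$ leaves a parity
subgraph and does not increase the probabilities, so we may assume that $P$
has no circuits. For a $3$-cut $K$, the number $|P\cap K|$ is odd and its
expectation is at most one. Hence, it always equals one, and each edge of $K$
lies in $P$ with probability exactly $1/3$.
\end{proof}

\subsection{The core of a graph}
\label{sub-core}

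Two edges $e$ and $f$ are {\em in series} if $e=f$ or $\{e,f\}$ is a $2$-cut.
This is an equivalence relation, and we refer to its classes simply as
{\em classes}. Every flow is constant on each class, and every cycle and every
parity subgraph is a union of classes. The set $E_3$ is also a union of
classes. Indeed, if $e$ lies in a $3$-cut $K$ and $\{e,f\}$ is a $2$-cut, then
$K\bigtriangleup\{e,f\}$ cannot be a bridge, so it is a $3$-cut containing
$f$.

Choose a {\em representative} in every class and contract all the other edges.
The resulting graph $G_1$ has no $1$-cuts and no $2$-cuts. Call an induced
subgraph {\em rigid} if it has at least one edge and contains two
edge-disjoint spanning trees; a single vertex with a loop is rigid. Starting
from $G_1$, contract rigid subgraphs one after another for as long as
possible. We fix the final graph $H$ and call it the {\em core} of $G$. It is
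connected and loopless, and each of its non-empty edge-cuts has size at least
three.

An edge of $G$ is {\em outer} if the representative of its class is an edge of
$H$, and {\em inner} otherwise. Let $G'$ be obtained from $G$ by contracting
all inner edges. Then $H$ arises from $G'$ by contracting the edges that are
not representatives. The graph $G'$ is loopless: a loop lies in no edge-cut,
so it would form a class by itself and would be a loop of $H$.

\begin{lemma}
\label{lm-forests}
The edge set of $H$ is a union of two forests.
\end{lemma}

\begin{proof}
By a theorem of Nash-Williams~\cite{nash}, the edges of a graph can be
partitioned into two forests if $e(X)\le2(|X|-1)$ for every non-empty vertex
set $X$. Suppose that $H$ has a vertex set $X$ with $|X|\ge2$ and
$e(X)\ge2(|X|-1)$, and take $X$ inclusion-wise minimal. Any $2(|X|-1)$ edges
inside $X$ then satisfy the condition of the theorem. Thus they split into two
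forests, which must be spanning trees of $X$. So $X$ induces a rigid subgraph,
which is impossible. Hence, the theorem applies to $H$.
\end{proof}

\begin{lemma}
\label{lm-extend}
Every flow of $H$ extends to a flow of $G$ that is non-zero on all inner
edges.
\end{lemma}

\begin{proof}
We undo the contractions of rigid subgraphs in reverse order. Let $R$ be a
rigid subgraph of a graph $L$, with edge-disjoint spanning trees $T_1$ and
$T_2$, and let a flow of $L/R$ be given. For $i=1,2$, set the $i$-th
coordinate to one on all edges of $R$ outside $T_i$. The vertices at which the
$i$-th coordinate now has odd sum all lie in $R$, and their number is even.
The parities can therefore be corrected by a suitable choice of this
coordinate on $T_i$. Every edge of $R$ lies outside $T_1$ or outside $T_2$, so
it receives a non-zero value.

We obtain a flow of $G_1$ that is non-zero outside $E(H)$. Any extension of it
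to $G$ is constant on classes, and hence non-zero on the inner edges.
\end{proof}

The following three parameters are used in the rest of the paper:
$$\nu=2(|V(H)|-1)-|E(H)|,\qquad \sigma=|E(G')|-|E(H)|,$$
and the number $s$ of vertices of $G'$ of degree two or three.

\begin{lemma}
\label{lm-count}
It holds that $\nu+\sigma/3\le s/2$.
\end{lemma}

\begin{proof}
If $H$ has no edges, then both $H$ and $G'$ consist of a single vertex and
$\nu=\sigma=s=0$. Assume that $H$ has an edge, so that $G'$ has minimum degree
at least two. Let $s_2$ and $s_3$ be the numbers of its vertices of degree two
and three.

A circuit of $G'$ that contains an edge of a class contains the whole class.
Hence, the $\sigma$ edges of $G'$ that are not representatives form a forest,
and $|V(G')|=|V(H)|+\sigma$. It follows that
$$2s_2+s_3\ \ge\sum_{v\in V(G')}\bigl(4-d(v)\bigr)
 =4|V(G')|-2|E(G')|=2\nu+2\sigma+4,$$
and so
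\begin{equation}
\nu+\sigma\le s_2+s_3/2. \label{eq-count}
\end{equation}

The two edges at a vertex of degree two of $G'$ belong to the same class.
Suppose that some class $Q$ occurs in this way at $|Q|$ or more vertices. Then
these vertices account for all $2|Q|$ ends of the edges of $Q$, and $E(G')=Q$
by connectivity. Thus $H$ has exactly one edge, which is impossible as $H$ has
no loops and no bridges. Each class $Q$ therefore occurs at no more than
$|Q|-1$ vertices of degree two, and $\sigma\ge s_2$. Subtracting
$2\sigma/3\ge 2s_2/3$ from~(\ref{eq-count}) gives
$\nu+\sigma/3\le s_2/3+s_3/2\le s/2$.
\end{proof}

\subsection{Flows with few zeros}
\label{sub-flows}

The next statement combines the matroid union theorem with the description of
the independent set polytope of a matroid;
see~\cite{edmonds} and~\cite[Chapters 40 and 42]{schrijver}.

\begin{theorem}
\label{thm-union}
Let $\MM$ be a matroid on a set $S$ with rank function $\rho$. The unions of
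two independent sets of $\MM$ are the independent sets of a matroid $\MM_2$.
If $x:S\to[0,1]$ satisfies $x(A)\le2\rho(A)$ for all $A\subseteq S$, then there
is a random base $B$ of $\MM_2$ such that $\Prob[e\in B]\ge x(e)$ for every
$e\in S$.
\end{theorem}

We now prove our main auxiliary result.

\begin{lemma}
\label{lm-key}
Let $P$ be a parity subgraph of $G$ containing exactly one edge of each
$3$-cut. There is a random flow $\varphi$ of $G$ such that
\begin{itemize}
\item $Z(\varphi)$ always consists of outer edges that belong to
      $E_3\setminus P$,
\item $Z(\varphi)$ is always a union of at most $\nu$ classes, and
\item each edge lies in $Z(\varphi)$ with probability at most $1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=(E(H)\cap E_3)\setminus P$, and let $x$ be $1/2$ on $D$ and $1$ on the
other edges of $H$. Let $\MM$ be the cographic matroid of $H$, whose bases are
the complements of the spanning trees. The rank of a set $A\subseteq E(H)$ is
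$\rho(A)=|A|-c+1$, where $c$ is the number of components of $H\setminus A$.

We verify that $x(A)\le2\rho(A)$. This is clear if $c=1$. Let $c\ge2$ and let
$X$ be the vertex set of a component of $H\setminus A$. We claim that
\begin{equation}
\sum_{e\in\delta(X)}\bigl(2-x(e)\bigr)\ge4. \label{eq-key}
\end{equation}
Each term is at least one, so this holds if $d(X)\ge4$. Otherwise, $\delta(X)$
is a $3$-cut of $H$ and thus of $G$. Exactly two of its edges lie in $D$, and
the sum equals $1+3/2+3/2=4$. Add~(\ref{eq-key}) over all components. Only
edges of $A$ occur, each at most twice, so $2|A|-x(A)\ge2c$. Consequently,
$x(A)\le2(|A|-c)\le2\rho(A)$.

Let $B$ be the random base given by Theorem~\ref{thm-union} and let
$N=E(H)\setminus B$. Then $N\subseteq D$, and each edge lies in $N$ with
probability at most $1/2$.

By Lemma~\ref{lm-forests}, the edges of $H$ are covered by two spanning trees.
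Their complements are disjoint bases of $\MM$, so $\MM_2$ has rank
$2(|E(H)|-|V(H)|+1)$. It follows that $|N|=\nu$.

The base $B$ is a union of two bases of $\MM$, that is, $N=T_1\cap T_2$ for
some spanning trees $T_1$ and $T_2$ of $H$. For $i=1,2$, the symmetric
difference of all fundamental circuits of $T_i$ is a cycle containing
$E(H)\setminus T_i$. These two cycles are the coordinates of a flow of $H$
that vanishes only on edges of $N$. Extend it by Lemma~\ref{lm-extend} to a
flow $\varphi$ of $G$. An edge lies in $Z(\varphi)$ only if the representative
of its class lies in $N$. Since $E_3$ and $P$ are unions of classes, all three
assertions follow.
\end{proof}

We also need the usual averaging argument, applied to the outer edges only.

\begin{lemma}
\label{lm-shift}
Let $P$ be as in Lemma~\ref{lm-key}. There is a random flow $\psi$ of $G$ such
that $Z(\psi)$ always consists of outer edges not in $P$, and each such edge
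lies in $Z(\psi)$ with probability $1/4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-key}, $G'$ has a flow that is non-zero on $P\cap E(G')$. The
set $C'=E(G')\setminus P$ is a cycle of $G'$. Add to the two coordinates of the
flow two independent, uniformly random cycles of $G'$ contained in $C'$. The
values on $P$ do not change. Every edge of $C'$ lies in a circuit contained in
$C'$, so its new value is uniformly distributed on $\ZZ_2^2$.

Restrict the new flow to $H$ and let $\psi$ be its extension given by
Lemma~\ref{lm-extend}. As flows are constant on classes, $\psi$ agrees with
the new flow on all outer edges.
\end{proof}

\section{Intermezzo}
\label{sec-intermezzo}

As a first use of these tools, we recover the bound $5m/3$
of~\cite{alon,bermond}. Choose $P$ by Lemma~\ref{lm-parity}, then $\psi$ by
Lemma~\ref{lm-shift}, and form the cover of Lemma~\ref{lm-cover}. If an edge
lies in $P$ with probability $p$, the expected number of cycles containing it
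is at most
$$1+p+2\cdot\frac{1-p}{4}=\frac{3+p}{2}\le\frac53 .$$

The next observation explains the degree condition in our main theorem.

\begin{proposition}
\label{prop-three}
If the Shortest Cycle Cover Conjecture holds for simple graphs with minimum
degree at least three, then it holds for all bridgeless graphs.
\end{proposition}

\begin{proof}
Let $G$ be a bridgeless graph with $m$ edges whose shortest cycle cover has
length $\ell$. Subdivide every edge twice. The resulting graph is simple, has
$3m$ edges, and its shortest cycle cover has length $3\ell$. Let $k$ be its
number of vertices, and identify each vertex with one vertex of a new copy of
the Petersen graph. This gives a simple bridgeless graph with $3m+15k$ edges
and minimum degree at least three.

Every circuit lies within one block, and every cycle cover of the Petersen
graph has length at least $21$ (see~\cite{zhang}). The assumption thus yields
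$3\ell+21k\le\frac75(3m+15k)$, that is, $\ell\le7m/5$.
\end{proof}

\section{Graphs with few edges in $3$-cuts}
\label{sec-cuts}

\begin{theorem}
\label{thm-cuts}
Let $G$ be a bridgeless graph with $m$ edges, $m_3$ of which lie in $3$-cuts.
Then $G$ has a cover by three cycles of total length at most
$$\frac{6m}{5}+\frac{4m_3}{5}.$$
More precisely, there is a random cover by three cycles in which the expected
number of cycles containing an edge is at most $2$ if the edge lies in a
$3$-cut, and at most $6/5$ otherwise.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Choose $P$ by Lemma~\ref{lm-parity}, then
$\varphi$ by Lemma~\ref{lm-key}, and form the cover of Lemma~\ref{lm-cover}.

An edge outside $E_3$ never lies in $Z(\varphi)$, so it is covered at most
$1+1/5$ times on average. An edge $e\in E_3$ avoids $P$ with probability
$2/3$, and therefore
\begin{equation}
\Prob[e\in Z(\varphi)]\le\frac23\cdot\frac12=\frac13 . \label{eq-third}
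\end{equation}
Such an edge is covered at most $1+1/3+2/3=2$ times on average. Hence, some
outcome has length at most $\frac65(m-m_3)+2m_3$.
\end{proof}

The coefficient $6/5$ is best possible. The graph $K_6$ has no $3$-cuts, and
in each of its cycle covers every vertex is incident with an edge covered at
least twice, so the length is at least $18$.

\begin{corollary}
The Shortest Cycle Cover Conjecture holds for every bridgeless graph in which
at most a quarter of the edges lie in $3$-cuts.
\end{corollary}

\section{Graphs with minimum degree four}
\label{sec-mindegree}

Even if the minimum degree is four, almost all edges can lie in $3$-cuts, so
Theorem~\ref{thm-cuts} does not suffice. However, by Lemmas~\ref{lm-count}
and~\ref{lm-key}, the zeros can be charged to disjoint vertex sets that are
left by at most three edges. We first show that the parity subgraph is sparse
inside each such set.

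\begin{lemma}
\label{lm-saving}
Let $G$ be a connected loopless bridgeless graph, $P$ a random parity subgraph
as in Lemma~\ref{lm-parity}, and $p(e)=\Prob[e\in P]$. Let $U$ be a non-empty
set of vertices, all of degree at least four, such that $d(U)\le3$. Let $E_U$
be the set of edges with both ends in $U$. Then
$$\sum_{e\in E_U}\Bigl(\frac25-p(e)\Bigr)\ge\frac45 .$$
If $G$ is simple, then also
$$\sum_{e\in E_U}\Bigl(\frac13-p(e)\Bigr)\ge1 .$$
\end{lemma}

\begin{proof}
Let $Y$ be an inclusion-wise minimal non-empty subset of $U$ with $d(Y)\le3$.
All terms of both sums are non-negative, so it is enough to consider the edges
inside $Y$. Since $G$ is loopless, $|Y|\ge2$. From $2e(Y)+d(Y)\ge4|Y|$ we get
\begin{equation}
e(Y)\ge2|Y|-1. \label{eq-dense}
\end{equation}

We claim that no edge inside $Y$ lies in a $3$-cut. Suppose that a $3$-cut
$\delta(X)$ contains such an edge, and put $Y_1=Y\cap X$ and
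$Y_2=Y\setminus X$. Both are non-empty proper subsets of $Y$, so $d(Y_1)\ge4$
and $d(Y_2)\ge4$. If $q$ is the number of edges between $Y_1$ and $Y_2$, then
$$8\le d(Y_1)+d(Y_2)=d(Y)+2q\le3+2q .$$
Hence, $q=3$, and $\delta(X)$ consists exactly of the edges between $Y_1$ and
$Y_2$. Since $d(Y_1)+d(Y_2)\le9$, there is an index $i$ with $d(Y_i)=4$. The
edge-cut $\delta(Y_i)\bigtriangleup\delta(X)$ then has a single edge, which is
impossible in a bridgeless graph. This proves the claim, and so $p(e)\le1/5$
for every edge $e$ inside $Y$.

If $e(Y)\ge4$, the first inequality follows at once. Otherwise,
(\ref{eq-dense}) shows that $Y$ consists of two vertices joined by three
parallel edges. As $d(Y)\le3$, one of the two vertices has degree exactly
four; let $f$ be its fourth edge. The set $P$ contains an even number of edges
at this vertex. Having no circuits, it contains at most one of the parallel
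edges. Thus it contains one of them if $f\in P$, and none otherwise. The
contribution of the three edges to the first sum is therefore
$6/5-p(f)\ge13/15>4/5$.

Finally, let $G$ be simple. If $|Y|\le4$, then $d(Y)\ge|Y|(5-|Y|)\ge4$, a
contradiction. So $|Y|\ge5$, and $e(Y)\ge9$ by~(\ref{eq-dense}). The second sum
is then at least $9\cdot(1/3-1/5)=6/5$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{thm-main}
Let $G$ be a loopless bridgeless graph with $m$ edges and with $t$ vertices of
degree at most three. Then $G$ has a cover by three cycles of total length at
most
$$\frac{7m}{5}+\frac{4t}{5}.$$
If $G$ is simple, it also has a cover by three cycles of total length at most
$4m/3+t$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Let $H$, $G'$, $\nu$, $\sigma$ and $s$ be
as in Subsection~\ref{sub-core}, and let $E'=E(G')$ be the set of outer edges.
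Choose $P$ by Lemma~\ref{lm-parity} and put $p(e)=\Prob[e\in P]$.

The $s$ vertices of $G'$ of degree two or three correspond to $s$ disjoint
vertex sets $U$ of $G$ with $d(U)\le3$. All edges inside these sets are inner,
because $G'$ is loopless. At most $t$ of the sets contain a vertex of degree
at most three. We apply Lemma~\ref{lm-saving} to the others and use
$p(e)\le1/3$ for all remaining edges. This gives
\begin{equation}
p(E\setminus E')\le\frac25|E\setminus E'|-\frac45(s-t), \label{eq-inner}
\end{equation}
and, if $G$ is simple,
\begin{equation}
p(E)\le\frac m3-(s-t). \label{eq-simple}
\end{equation}
We now construct two random covers from $P$.

{\bf The first cycle cover.}
Given $P$, choose $\varphi$ by Lemma~\ref{lm-key} and apply
Lemma~\ref{lm-cover}. The set $Z(\varphi)$ contains at most $\nu$
representatives. There are $\sigma$ outer edges that are not representatives,
and each of them lies in $Z(\varphi)$ with probability at most $1/3$, as
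in~(\ref{eq-third}). By Lemma~\ref{lm-count}, the expected size of
$Z(\varphi)$ is at most $\nu+\sigma/3\le s/2$. The expected length of the cover
is thus at most
\begin{equation}
m+p(E)+s. \label{eq-first}
\end{equation}
If $G$ is simple, (\ref{eq-simple}) shows that this is at most $4m/3+t$, which
proves the second assertion.

{\bf The second cycle cover.}
Given $P$, choose $\psi$ by Lemma~\ref{lm-shift} and apply
Lemma~\ref{lm-cover}. An outer edge $e$ lies in $Z(\psi)$ with probability
$(1-p(e))/4$, and no inner edge lies in $Z(\psi)$. The expected length of this
cover is
\begin{equation}
m+p(E)+\frac12\sum_{e\in E'}\bigl(1-p(e)\bigr). \label{eq-second}
\end{equation}

Take the first cover with probability $4/5$ and the second with probability
$1/5$. By~(\ref{eq-first}) and~(\ref{eq-second}), the expected length is at
most
$$m+\sum_{e\in E'}\Bigl(p(e)+\frac{1-p(e)}{10}\Bigr)+p(E\setminus E')+\frac{4s}{5}.$$
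Since $p(e)\le1/3$, each term of the sum over $E'$ is at most $2/5$. Together
with~(\ref{eq-inner}), this bounds the expected length by
$$m+\frac25|E'|+\frac25|E\setminus E'|-\frac45(s-t)+\frac{4s}{5}
 =\frac{7m}{5}+\frac{4t}{5}.$$
Some outcome is no longer than its expectation, and the theorem follows.
\end{proof}

\begin{corollary}
The Shortest Cycle Cover Conjecture holds for
\begin{itemize}
\item every loopless bridgeless graph with minimum degree at least four, and
\item every simple bridgeless graph without isolated vertices in which at most
      one eighth of the vertices have degree at most three.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion is the case $t=0$ of Theorem~\ref{thm-main}. For the
second, let $n\ge8t$ be the number of vertices. All degrees are at least two,
so $m\ge t+2(n-t)\ge15t$. Hence, $4m/3+t\le7m/5$.
\end{proof}

A loop can be added to one of the three cycles at cost one. Thus the first
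assertion also holds for graphs with loops, provided that loops are not
counted in the degrees. Its constant cannot be lowered below $4/3$. To see
this, take a long path, replace its two end edges by five parallel edges each,
and replace every other edge by three parallel edges. Each of these bundles is
an edge-cut of odd size, so every cycle cover uses one of its edges at least
twice. We do not know whether $4/3$ is the right constant for loopless graphs
with minimum degree four.

\end{document}
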